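\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\y}{\mathbf y}
\newcommand{\n}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\rr}{\mathbf r}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\title{Complete classification of the Painlev\'e Auto-B\"acklund Transformations of the (1+3) Kudryashov--Sinelshchikov equation, with and without viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
We determine every Auto-B\"acklund Transformation (ABT) obtained by truncating the Painlev\'e expansion of the (1+3)-dimensional Kudryashov--Sinelshchikov (KS) equation at the constant level. The seed and the singular manifold are arbitrary local holomorphic functions. Up to symmetry there are five families without viscosity and two with viscosity. The known ABT of the (1+2) KS equation is the first family. Two of the others yield explicit three-dimensional waves: solitary waves with conical fronts, and smooth viscous kinks with paraboloidal fronts. We also prove that no nonzero, real-analytic, spatially localized solution is the seed or the image of such a transformation.
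\newline
\textbf{Keywords:} Kudryashov--Sinelshchikov equation, Painlev\'e analysis, Singular Manifold Method, Auto-B\"acklund Transformation, developable surfaces, exact solutions.

\section{Introduction}
The test of Weiss, Tabor and Carnevale (WTC) \cite{WTC} asks whether a nonlinear PDE has Laurent series solutions about an arbitrary noncharacteristic manifold. For integrable equations, cutting the series at the constant level typically gives an ABT governed by one Schwarzian equation \cite{Weiss83}. For nonintegrable equations it gives an overdetermined system \cite{CT}. That system is usually treated by guessing the manifold, which leaves open how many transformations exist.
\smallskip

Pressure waves in a bubbly liquid are modelled by the (1+3) KS equation \cite{KS}
\begin{equation}\label{KS0}
(u_t+\alpha uu_x+\gamma u_{xxx}-\chi u_{xx})_x+du_{yy}+eu_{zz}=0,\qquad \alpha\gamma de\neq0,
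\end{equation}
where $\chi$ is the viscosity. Patil, Halder and Seshadri \cite{PHS} studied the (1+2) reduction in which $\chi=0$ and $u_{zz}$ is replaced by $u_{xx}$. They showed that it passes the WTC test, derived its ABT, and obtained two solitary waves from exponential manifolds on the zero seed. The shift $u\mapsto u-e/\alpha$ turns that reduction into the Kadomtsev--Petviashvili (KP) equation, whose ABT goes back to Weiss \cite{Weiss83}.
\smallskip

For $\chi=0$, Eq.~\eqref{KS0} is the three-dimensional KP equation, which fails the WTC test and has no general three-soliton solution \cite{Ma}. Many special solutions are known; see the references in \cite{PHS}. For $\chi\ne0$, truncation produces the planar KdV--Burgers kink \cite{Kud,HV}. Geometric constraints on singular manifolds of nonintegrable equations were studied in \cite{Weiss84,EL}. The closest precedent for our work is due to Karasu-Kalkanli and Sakovich \cite{KKS}. They solved the overdetermined truncation system of a (1+2) spherical KP equation by taking $x$ as the dependent variable, and we use the same device. Their constraint then becomes a linear ODE, whereas ours remain PDEs. We know of no earlier classification for Eq.~\eqref{KS0}.

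\subsection*{Objective of the present paper:}
We solve the truncation system of Eq.~\eqref{KS0} for every value of the viscosity, with no ansatz for the manifold or the seed. Section 2 gives the resonance conditions. Section 3 derives the ABT, proves the classification (Theorem~\ref{main}), and presents the resulting exact solutions.

\section{Painlev\'e Analysis of the (1+3) KS Equation}
Take $\gamma t$, $y\sqrt{\gamma/d}$, $z\sqrt{\gamma/e}$ and $\alpha u/(6\gamma)$ as the new $t,y,z,u$. With $\nu=-\chi/(5\gamma)$, Eq.~\eqref{KS0} becomes
\begin{equation}\label{KS}
\E[u]:=(u_t+6uu_x+u_{xxx}+5\nu u_{xx})_x+\Delta u=0 .
\end{equation}
Here $\nabla$ and $\Delta$ act on $\y=(y,z)$. All variables are complex, and $|\y|^2=y^2+z^2$ involves no conjugation. We write $\xi=y+iz$ and $\eta=y-iz$.

Following Kruskal \cite{JKM}, write the manifold as $X=x-\varphi(\y,t)=0$. Let $H$ be the Hessian of $\varphi$ in $\y$, and put
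\[
h=\Delta\varphi,\qquad a=|\nabla\varphi|^2-\varphi_t,\qquad D_0=\partial_t-2\nabla\varphi\cdot\nabla .
\]
In the variables $(X,\y,t)$,
\[
\E[u]=\partial_X^2(u_{XX}+5\nu u_X+3u^2+au)+\partial_X(D_0-h)u+\Delta u .
\]
\textbf{Step 1:} The dominant balance requires a double pole, so $u=\sum_{j\ge0}u_j(\y,t)X^{j-2}$. The orders $X^{-6},\dots,X^{-3}$ give
\begin{equation}\label{low}
u_0=-2,\qquad u_1=2\nu,\qquad 6u_2=\nu^2-a,\qquad 6u_3=\nu^3-h .
\end{equation}
\textbf{Step 2:} At order $X^{j-6}$ the unknown $u_j$ is multiplied by $(j+1)(j-4)(j-5)(j-6)$. The resonance $j=4$ gives $\nu h=0$. The resonance $j=5$ gives no condition.
\newline
\textbf{Step 3:} The coefficient of $X^0$ is $54\nu u_5+2\nu^2u_4+6u_3^2+(D_0-h)u_3+\Delta u_2$. We have $\Delta a=2\operatorname{tr}H^2-D_0h$ and $h^2-\operatorname{tr}H^2=2\det H$. The compatibility conditions are therefore
\begin{equation}\label{res}
\nu h=0,\qquad 54\nu u_5+2\nu^2u_4+\tfrac16\nu^6+\tfrac23\det H=0 .
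\end{equation}
So a formal Laurent solution exists exactly when $\det H=0$ if $\nu=0$, and exactly when $\Delta\varphi=0$ if $\nu\neq0$. For $\nu=0$ and $\varphi_z=0$ there is no constraint, which recovers the Painlev\'e result of \cite{PHS}.

\section{Classification of the Auto-B\"acklund Transformations and Exact Solutions}
\subsection{The determining equations}
Let $\psi_x\ne0$, and substitute $u=U_0\psi^{-2}+U_1\psi^{-1}+v$, with $(U_0,U_1)\neq(0,0)$, into Eq.~\eqref{KS}. As in \cite{PHS}, we speak of an ABT with seed $v$ when the coefficient of every power of $\psi$ vanishes. These coefficients do not change when $\psi$ is replaced by $\psi-c$. Hence \eqref{low} applies on every level surface of $\psi$ and fixes $U_0$ and $U_1$. The images of the seed are
\begin{equation}\label{ABT}
u^c=v+2(\partial_x^2+\nu\partial_x)\ln(\psi-c),\qquad c\in\mathbb C .
\end{equation}
Write the surface $\psi=c$ as $x=\varphi(c,\y,t)$, so that $H$, $h$ and $a$ become functions of $(x,\y,t)$. As in the invariant analysis of Conte \cite{Conte}, put
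\[
C=\frac{\psi_t}{\psi_x},\qquad W=\frac{\nabla\psi}{\psi_x},\qquad V=\frac{\psi_{xx}}{\psi_x},\qquad S=\{\psi;x\}=V_x-\tfrac12V^2,\qquad S_j=\partial_x^jS .
\]
Then $a=C+|W|^2$ and $h=W\cdot W_x-\nabla\cdot W$.

\begin{lemma}\label{det}
Formula \eqref{ABT} is an ABT if and only if
\begin{gather}
6v=\nu^2-a-4S-3V^2-6\nu V,\label{seed}\\
(S+a)_x+\nu(2S+\nu^2)=h,\label{sm}\\
\nu h=0,\qquad 4\det H=\nu\PP,\label{con}
\end{gather}
where $\PP=9S_3+18SS_1+15\nu S_2+4\nu S^2+\nu^2S_1-\nu^5$.
\end{lemma}
\begin{proof}
$\E[u^c]$ is a polynomial in $(\psi-c)^{-1}$ with coefficients independent of $c$, and the level surfaces fill the domain. By descending induction, all coefficients vanish exactly when, for every $c$, the Laurent series of $\E[u^c]$ has no terms $X^j$ with $j\le0$. This means that \eqref{low} and \eqref{res} hold on every level surface.

Put $\Omega=\psi_x/(\psi-c)-V/2$ and $U=v+V_x+\nu V$. Then $u^c=2\Omega_x+2\nu\Omega+U$ and $\Omega_x+\Omega^2=-S/2$. With the coefficients evaluated at $X=0$,
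\[
\Omega=\frac1X-\frac S6X-\frac{S_1}8X^2-\Big(\frac{S_2}{20}+\frac{S^2}{180}\Big)X^3-\Big(\frac{S_3}{72}+\frac{SS_1}{144}\Big)X^4+\cdots .
\]
Thus $u_2=U-S/3$, and the condition on $u_2$ is $6U=2S-a+\nu^2$, which is \eqref{seed}. Then $6u_3=-(S_1+a_x+2\nu S)$, which gives \eqref{sm}. For $\nu=0$, \eqref{res} is \eqref{con}. For $\nu\ne0$ we have $h=0$ and $6U_x=3S_1+\nu(2S+\nu^2)$, so
\[
u_4=-\frac{S_2}{20}-\frac{S^2}{30}-\frac{\nu S_1}{12},\qquad
u_5=-\frac{S_3}{36}-\frac{SS_1}{18}-\frac{2\nu S_2}{45}-\frac{\nu S^2}{90}.
\]
Substitution into \eqref{res} gives \eqref{con}.
\end{proof}

An ABT is therefore determined by $\psi$. Put $w=\varphi_c$ and $\rho=1/w$, and let $\D$ denote $\partial/\partial c$ at fixed $(\y,t)$. Since $\partial_x=\rho\D$, we have $S=\rho\D^2\rho-\frac12(\D\rho)^2$, and \eqref{sm} becomes
\begin{equation}\label{hod}
\LL:=w_t+w\Delta\varphi-2\nabla\varphi\cdot\nabla w=\D S+\nu w(2S+\nu^2),
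\end{equation}
where
\begin{equation}\label{pole}
\D S=\rho\D^3\rho=-\frac{\D^3w}{w^3}+\frac{6\,\D w\,\D^2w}{w^4}-\frac{6(\D w)^3}{w^5}.
\end{equation}
For $\nu=0$, another form of \eqref{sm} is
\begin{equation}\label{eul}
\big(S+C+\tfrac12|W|^2\big)_x+\nabla\cdot W=0 .
\end{equation}

\subsection{The classification}
The system \eqref{sm}--\eqref{con} is invariant under constant M\"obius maps of $\psi$, constant complex orthogonal maps of $\y$, and the Galilean maps
\[
\varphi(c,\y,t)\longmapsto\varphi(c,\y+2\bb(t),t)+\bb'(t)\cdot\y+b_0(t).
\]
We call functions $\psi$ related by these maps \emph{equivalent}. A \emph{generic} base point is one reached by moving, finitely many times, off the zero set of a nonzero holomorphic function. Generic points are dense, also in any real slice. In the proofs, ``$\neq0$'' means ``not identically zero''. We call $\Psi(x,t)$ a \emph{Schwarzian KdV function} if $(\Psi_t/\Psi_x+\{\Psi;x\})_x=0$.

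\begin{theorem}\label{main}
Each function $\psi$ listed below defines an ABT of Eq.~\eqref{KS}. Conversely, near a generic point, every ABT is equivalent to one of them.

\smallskip\noindent For $\nu=0$:
\begin{enumerate}
\item[\rm I.] $\psi=\psi(x,y,t)$ is any solution of the Schwarzian KP equation, that is, of \eqref{eul} with $\psi_z=0$.
\item[\rm II.] $\psi=\Psi(x,t;\xi)$, where $\Psi$ is a Schwarzian KdV function depending holomorphically on $\xi$.
\item[\rm III.] $\psi=\Psi\big(kx-\frac12k'(\n\cdot\y)^2,\int k^3dt\big)$, where $\Psi$ is a Schwarzian KdV function, and $k(t)\ne0$ and $\n(t)$, with $|\n|^2=1$, are arbitrary.
\item[\rm IV.] $\psi=(y-Y(x,t))/(z-Z(x,t))$. Here $q$ is any solution of $q_t+6qq_x+q_{xxx}=0$, the functions $f_1,f_2$ solve
\begin{equation}\label{lax}
f_{xx}+qf=0,\qquad f_t=q_xf-2qf_x
\end{equation}
with $f_1f_{2,x}-f_{1,x}f_2=1$, and
\begin{equation}\label{YZ}
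Y_x=\frac{f_1^2-f_2^2}{2\sqrt3},\qquad Z_x=\frac{f_1f_2}{\sqrt3},\qquad (Y,Z)_t=2(Y,Z)_{xxx}+6q\,(Y,Z)_x .
\end{equation}
\item[\rm V.] $\psi=\Theta$ or $\psi=e^\Theta$, where
\begin{equation}\label{cone}
\Theta=Kx+L,\qquad K=\frac{\n\cdot\y}{|\y|^2},\qquad L=\lambda(t)\arctan\frac zy+\lambda_0(t).
\end{equation}
The vector $\n\neq0$ is constant, and $\lambda,\lambda_0$ are arbitrary.
\end{enumerate}
For $\nu\neq0$:
\begin{enumerate}
\item[\rm VI.] $\psi=M_\xi\big(e^{\nu(x-b(\xi,t))}\big)$, where $b$ is arbitrary and $M_\xi$ is a M\"obius map depending on $\xi$.
\item[\rm VII.] $\psi=e^{K(t)(x-l)}$ with $K\ne0$, or $\psi=e^{-\nu^3t}(x-l)$ with $K=0$. Here $l=\frac12\y\cdot H(t)\y$, the matrix $H(t)$ is symmetric, $K^2\neq\nu^2$, and
\begin{equation}\label{sad}
K'=\nu K(K^2-\nu^2),\qquad \operatorname{tr}H=0,\qquad 4\det H=\nu^2(K^4-\nu^4).
\end{equation}
\end{enumerate}
\end{theorem}

Family I is the ABT of the (1+2) KS equation. No family can be omitted, as the level surfaces of their general members show. In I and II these are cylinders with a fixed direction, whose projection to the $\y$-plane is non-null in I and null in II. That direction depends on $t$ in III and on $c$ in IV. The surfaces are cones in V, cylinders in VI, and paraboloids in VII.

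\subsection{Proof without viscosity}
Let $\nu=0$. We must solve $\det H=0$ together with $\LL=\rho\D^3\rho$. The first equation says that the level surfaces are developable. Along each ruling the second is an identity between rational functions. We can therefore compare poles, even when they lie outside the original domain.
\medskip

\noindent\textbf{Case 1: $\varphi=\Phi(\sigma,c,t)+\beta(t)z$, with $\sigma=y+m(t)z$.}
A Galilean map removes $\beta$. At fixed $\sigma$, the only term of \eqref{hod} containing $z$ is $m'zw_\sigma$, so $m'w_\sigma=0$.

Suppose $m'=0$. If $1+m^2\ne0$, a rotation gives I. If $m=\pm i$, the gradient and Laplacian terms of \eqref{hod} vanish, and we obtain II up to a reflection.

Suppose $m'\neq0$. Then $w=w(c,t)$, and \eqref{hod} shows that $h=(1+m^2)\Phi_{\sigma\sigma}$ depends only on $t$. A Galilean map, found from a linear ODE for $\bb$, removes the linear terms and leaves $\varphi=x_0(c,t)+\frac12h(\n\cdot\y)^2$ with $|\n|^2=1$. Put $k'=hk$, $T'=k^3$ and $x_0=\tilde x(c,T)/k$. The equation $w_t+hw=\D S$ becomes $\tilde w_T=\D\tilde S$, which is the Schwarzian KdV equation for $\tilde x$. This gives III. These computations are reversible, so I--III are ABTs.
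\medskip

\noindent\textbf{Case 2: planes, $H=0$.}
If $\nabla w=0$, we are in Case 1. Otherwise, after a rotation, $w=k(c,t)(y-y_1)$ with $y_1$ affine in $z$. Since $\LL$ is polynomial in $y$, the fifth-order pole in \eqref{pole} forces $y_{1,c}=0$. We are again in Case 1.
\medskip

From now on $H\ne0$, and after a rotation $\varphi_{yy}\neq0$. Use $\theta=\varphi_y$ as a coordinate in place of $y$. Since $\det H=0$,
\[
\Lambda:=\varphi-\theta y=P(\theta,c,t)z+P_0(\theta,c,t),\qquad y=-\Lambda_\theta,\qquad \varphi_z=P,\qquad w=\Lambda_c .
\]
With $R=\Lambda_{\theta\theta}$ and $N=\Lambda_{\theta c}$, we have $\D=\partial_c-(N/R)\partial_\theta$ and
\begin{equation}\label{leg}
\LL=\Lambda_{ct}-2PP_c+\frac{N(2\theta+2PP_\theta-\Lambda_{\theta t})-w(1+P_\theta^2)}R .
\end{equation}
If $P_{\theta\theta}=0$, write $P=m(c,t)\theta+\beta(c,t)$. The level surfaces are then cylinders:
\begin{equation}\label{cyl}
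\varphi=\Phi(\sigma,c,t)+\beta z,\qquad \sigma=y+mz,\qquad \Phi_{\sigma\sigma}\neq0 .
\end{equation}
At fixed $\sigma$, the function $\LL$ is a polynomial in $z$.
\medskip

\noindent\textbf{Case 3: cylinders \eqref{cyl} with $m_c=0$.}
We show that $\beta_c=0$, which leads to Case 1. Otherwise $w=\beta_ck$, where $k=z-z_1(\sigma,c,t)$. By \eqref{pole}, $z_{1,c}=0$, so $\varphi=\beta k+l(\sigma,t)$. Now $\rho\D^3\rho$ is a multiple of $k^{-2}$, so $\LL=0$. On $k=0$ this reads
\[
k_t-2\beta|\nabla k|^2-2l_\sigma\nabla\sigma\cdot\nabla k=0,
\]
where $k_t$ is taken at fixed $\y$. Only $\beta$ depends on $c$, so $|\nabla k|^2=z_{1,\sigma}^2+(1-mz_{1,\sigma})^2=0$. Hence $z_{1,\sigma\sigma}=0$ and $k=k_0(t)(y\pm iz-k_1(t))$. In particular, $k_t$ depends only on $t$ on $k=0$. A nonzero null vector in $\mathbb C^2$ is orthogonal only to its multiples, so $\nabla\sigma\cdot\nabla k\ne0$. It follows that $l_{\sigma\sigma}=0$, and then $\Phi_{\sigma\sigma}=0$, a contradiction.
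\medskip

\noindent\textbf{Case 4: cylinders \eqref{cyl} with $m_c\neq0$.}
As $z\to\infty$ we have $\rho=O(1/z)$, and $\D=\partial_c+m_cz\partial_\sigma$ raises the order by at most one. So $\rho\D^3\rho=O(z)$. The coefficient of $z^2$ in $\LL$ is $m_tm_c\Phi_{\sigma\sigma}$, and hence $m_t=0$.

We may now label the surfaces by $m$ in place of $c$. Redefine $\D=\partial_m+z\partial_\sigma$ and $w=\D\varphi=1/\rho$. The equation $\LL=\D S$ still holds, with
\[
S=\rho^2\big(\D\mu+\tfrac12\mu^2+J\big),\qquad \mu=\D\rho/\rho,\qquad J(m)=\{c;m\}.
\]
Write $w=s/f$, where $s=z-z_1$, $1/f=\Phi_\sigma+\beta_m$ and $z_1=-f\Phi_m$. Note that $f_\sigma\neq0$. Put
\[
\delta=\partial_m+z_1\partial_\sigma,\qquad \kappa=z_{1,\sigma},\qquad b=\beta_{mm},\qquad \varepsilon=\kappa-bf .
\]
The fifth-order pole at $s=0$ must vanish, so $\delta z_1=0$. Consequently
\[
\delta\kappa=-\kappa^2,\quad \delta f=\varepsilon f,\quad \delta\partial_\sigma=\partial_\sigma\delta-\kappa\partial_\sigma,\quad
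\D(As^j)=(\delta A-j\kappa A)s^j+A_\sigma s^{j+1}
\]
for any $A(\sigma,m,t)$. These rules give $\mu=\varepsilon+\kappa+sf_\sigma/f$ and
\[
S=A_0(\sigma,m,t)+\frac{3f^2\varepsilon_\sigma}{s}+\frac{f^2\Xi}{s^2},\qquad
\Xi=\delta\varepsilon+\varepsilon^2-\tfrac12b^2f^2+J=J-b_mf-3b\kappa f+\tfrac32b^2f^2 .
\]
The coefficient of $1/s$ in $\D S$ is
\[
3f^2(\delta\varepsilon+\varepsilon^2)_\sigma+(f^2\Xi)_\sigma=f\big(4f\Xi_\sigma+2f_\sigma\Xi+3b^2f^2f_\sigma\big).
\]
It vanishes, so $\Xi=-\frac3{10}b^2f^2+A_1(m,t)f^{-1/2}$. If $b\ne0$, the two expressions for $\Xi$ make $\kappa$ a Laurent polynomial in $f^{1/2}$, with coefficients depending on $(m,t)$ and leading term $\frac35bf$. Then $\delta\kappa+\kappa^2$ has leading term $\frac3{25}b^2f^2$, a contradiction.

Thus $\beta=\beta_0(t)+\beta_1(t)m$, and $\beta z=\beta_1\sigma+\beta_0z-\beta_1y$. A Galilean map reduces us to $\beta=0$. Now $\delta$ annihilates $\Phi$, $z_1$ and $\sigma-mz_1$. The last two are therefore functions $Z$ and $Y$ of $x=\Phi$ and $t$. The surfaces are
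\[
y+mz=G:=Y(x,t)+mZ(x,t).
\]

Use $(x,m,s,t)$ as coordinates, and put $g=G_x$ and $\omega=Y_xZ_{xx}-Z_xY_{xx}$. Since $H\neq0$, we have $g_x\neq0$. The $x$-derivative at fixed $\y$ is $\partial_x+(g/s)\partial_m-Z_x\partial_s$, and
\[
C=\frac{G_t}g,\quad W=-\frac{(1,m)}g,\quad \nabla\cdot W=\frac{mY_x-Z_x}{sg^2},\quad
S=\frac{g_{xx}}g-\frac{3g_x^2}{2g^2}+\frac{3\omega}{gs}+\frac{Jg^2}{s^2}.
\]
Define $E$ by
\begin{equation}\label{Edef}
Eg^2=gg_{xx}-\tfrac32g_x^2+gG_t+\tfrac12(1+m^2).
\end{equation}
The coefficient of $s^{-2}$ in \eqref{eul} is $2Jgg_x$. So $J=0$, and $\psi$ is a M\"obius function of $m$. The rest of \eqref{eul} is
\begin{equation}\label{pen}
E_x=0,\qquad g^3E_m+3\omega_xg-3\omega g_x+mY_x-Z_x=0 .
\end{equation}
If $\omega=0$, then $g=g_0(x,t)(n_1(t)+mn_2(t))$, and \eqref{pen} makes $g_0^2$ independent of $x$. This contradicts $g_x\ne0$. So $\omega\neq0$, and the root $m=-Y_x/Z_x$ of $g$ moves with $x$. The function $E$ is rational in $m$, is bounded at infinity, and can have a pole only at that root. Since $E_x=0$, it depends only on $t$. A shift of $x$ makes $E=0$.

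At the root of $g$, Eq.~\eqref{Edef} now gives $3\omega^2=Y_x^2+Z_x^2$. Define $f_1,f_2$ by $2\sqrt3(Y_x\pm iZ_x)=(f_1\pm if_2)^2$. Then
\[
12(Y_x^2+Z_x^2)=(f_1^2+f_2^2)^2,\qquad 6\omega=(f_1^2+f_2^2)(f_1f_{2,x}-f_{1,x}f_2).
\]
So the Wronskian is $\pm1$, and a reflection makes it $1$. Hence $f_1,f_2$ solve a common equation $f_{xx}+qf=0$. The function $g$ is a product of two of its solutions, with squared Wronskian $(1+m^2)/3$. Therefore
\begin{equation}\label{quad}
3g_x^2-6gg_{xx}-12qg^2=1+m^2,\qquad g_{xxx}+4qg_x+2q_xg=0 .
\end{equation}
By \eqref{quad}, $E=0$ is equivalent to $G_t=2g_{xx}+6qg$. The $x$-derivative of this relation is $g_t=2q_xg-2qg_x$. At $m=\pm i$ it gives the second equation of \eqref{lax}, and the compatibility condition of \eqref{lax} is KdV. We obtain IV.

Conversely, \eqref{lax} makes \eqref{YZ} compatible, and \eqref{quad} gives $E=0$. The second equation in \eqref{pen} is then linear in $m$. It holds at $m=\pm i$ because $6\omega=f_1^2+f_2^2$ and the Wronskian is $1$. So IV is an ABT.
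\medskip

It remains to treat $P_{\theta\theta}\neq0$. Write $R=P_{\theta\theta}\zeta$, where $\zeta=z-z_0(\theta,c,t)$.
\medskip

\noindent\textbf{Case 5: tangent developables, $z_{0,\theta}\neq0$.}
Let $w_0$ and $N_0$ be the values of $w$ and $N$ at $\zeta=0$. By \eqref{leg}, $\LL$ has at most a simple pole there.

Suppose $N_0\ne0$. The most singular part of $\D$ is $N_0z_{0,\theta}(P_{\theta\theta}\zeta)^{-1}\partial_\zeta$, which raises the order of a pole by exactly two. If $w_0=0$, then $\rho$ has a pole. If $w_0\neq0$, then $\D\rho=\rho^2(N^2/R-\Lambda_{cc})$ has a pole. Either way $\rho\D^3\rho$ has a pole of order at least five, a contradiction.

Suppose $N_0=0$. Then $w_0\neq0$, since otherwise $w=P_c\zeta$ and $N_0=-P_cz_{0,\theta}\neq0$. So $\rho$ and the coefficients of $\D$ are regular at $\zeta=0$. But $\LL$ has a pole, because $w_0(1+P_\theta^2)\ne0$. This case does not occur.
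\medskip

\noindent\textbf{Case 6: cones, $z_{0,\theta}=0$.}
Integrating $R$ twice gives $\Lambda=P(z-z_0)-\theta y_0+b$, where $y_0,z_0,b$ depend on $(c,t)$. By Euler's identity, $\varphi=b+A(\rr,c,t)$, with $A$ homogeneous of degree one in $\rr=\y-\y_0$. Put $\ee=-\y_{0,c}$ and $\partial_\ee=\ee\cdot\nabla$. Then
\[
\D=\partial_c+\partial_\ee,\qquad w=w_0+A_c,\qquad w_0=b_c+\partial_\ee A .
\]
The function $\LL$ is a sum of homogeneous parts of degrees $1,0,-1$. The last of these is
\[
\LL_{-1}=w_0\Delta A-2\nabla B\cdot\nabla w_0,\qquad B=A+\tfrac12\y_{0,t}\cdot\rr .
\]
If $A_c\neq0$, then $\rho\D^3\rho$ has order at most $-2$ at infinity along a ruling. Hence
\begin{equation}\label{both}
A_c\neq0\quad\Longrightarrow\quad \LL=0\ \text{ and }\ \D^3\rho=0 .
\end{equation}

\emph{The vertex does not depend on $c$.} Suppose $\ee\ne0$. Restrict to a generic line $\rr=\rr_*+s\ee$, and let primes denote $d/ds$. Put $Q=|\rr|^2$ and $\tau=\det(\ee,\rr_*)\neq0$. The polynomial $Q(s)$ is nonconstant and has simple roots. The Hessian of $A$ is nonzero and has kernel $\rr$, so $\nabla w_0=(\ee-(\ee\cdot\rr)\rr/Q)\Delta A$. Thus
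\begin{equation}\label{line}
w_0'=\frac{\tau^2\Delta A}Q\neq0,\qquad \LL_{-1}=\Big(w_0-2B'+\frac{Q'B}Q\Big)\Delta A,\qquad w_0=B'+C_0,
\end{equation}
with $C_0$ independent of $s$. We claim that $1/w_0$ is a polynomial in $s$ and that $\LL_{-1}=0$.

If $A_c\neq0$, the claim follows from \eqref{both}, since the part of $\D^3\rho$ of lowest degree is $\partial_\ee^3(1/w_0)$. If $A_c=0$, then $\rho=1/w_0$. The parts of \eqref{hod} of degrees $-3$ and $-2$ give
\[
\partial_\ee^3\rho=0,\qquad \partial_\ee^2\rho_c+\partial_\ee\partial_{\ee_c}\rho=0 .
\]
Apply $\partial_c$ to the first equation and $\partial_\ee$ to the second. Subtraction gives $\partial_{\ee_c}\partial_\ee^2\rho=0$. If $\ee$ and $\ee_c$ were independent, homogeneity would give $\partial_\ee^2\rho=0$. The $c$-derivative of this, compared with the second equation, would give $\partial_{\ee_c}\partial_\ee\rho=0$. Then $\partial_\ee\rho=0$, contrary to \eqref{line}.

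So the direction of $\ee$ is independent of $c$, and all $c$-derivatives of $\rho$ are polynomials in $s$. By \eqref{hod}, $\LL_{-1}$ is a polynomial divisible by the nonconstant polynomial $\rho$. But along a ray $s\to\infty$ we have $w_0=O(1/s)$, $w_0'=O(1/s^2)$ and $B=O(s)$. So \eqref{line} shows that $\LL_{-1}$ is bounded, and it must vanish. This proves the claim.

Now \eqref{line} gives $(B/Q)'=C_0/Q$ and $w_0=2C_0+Q'B/Q$. Since $w_0$ is rational, so is $B/Q$. The derivative of a rational function has no simple poles, so $C_0=0$. Then $w_0$ is a constant multiple of $Q'$. This is impossible, as $1/w_0$ is a nonconstant polynomial.

Hence $\ee=0$ and $\LL_{-1}=b_c\Delta A$. This vanishes, by \eqref{both} if $A_c\neq0$ and by homogeneity if $A_c=0$. So $b_c=0$ and $w=A_c\neq0$.
\smallskip

\emph{Cones with a common vertex.} A Galilean map moves the vertex to the origin. By \eqref{both} and homogeneity,
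\[
\rho_{ccc}=0,\qquad w_t=0,\qquad w\Delta\varphi-2\nabla\varphi\cdot\nabla w=0 .
\]
After a M\"obius map, $\rho$ has degree exactly two in $c$. Let $r(\y)$ be a root of multiplicity $j$, so that $w\sim k(c-r)^{-j}$. The most singular term of the third equation is $jk^2|\nabla r|^2(c-r)^{-2j-1}$. Thus $|\nabla r|^2=0$. As $r$ is homogeneous of degree zero, it is constant.

Send the roots to $0$ and $\infty$, or the double root to $\infty$. Then $\psi=e^\Theta$ or $\psi=\Theta$, where $\Theta=K(\y)x+L(\y,t)$, and $K,L$ are homogeneous of degrees $-1,0$. For any such $\psi$ we have $\det H=0$, and \eqref{eul} reduces to $x\Delta K+\Delta L=0$. The harmonic functions of these degrees are exactly those in \eqref{cone}. This gives V and completes the proof for $\nu=0$.

\subsection{Proof with viscosity}
Let $\nu\ne0$. Then $\Delta\varphi=0$, so $\varphi=F(\xi,c,t)-G(\eta,c,t)$. Put $p=F_c$ and $q=G_c$, so that $w=p-q$. Equations \eqref{hod} and \eqref{con} become
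\begin{gather}
p_t-q_t+4(F_\xi q_\eta+G_\eta p_\xi)=\D S+\nu w(2S+\nu^2),\label{v1}\\
16F_{\xi\xi}G_{\eta\eta}=\nu\PP .\label{v2}
\end{gather}

\begin{lemma}\label{one}
$p_\xi q_\eta=0$.
\end{lemma}
\begin{proof}
Suppose not, and fix generic $(c,t)$. Let $\mathcal A\subset\mathbb C^7$ be the Zariski closure of the curve $\xi\mapsto(p,p_c,p_{cc},p_{ccc},p_t,p_\xi,F_\xi)$. Define $\mathcal B$ in the same way from $G$. Multiplied by $w^5$, Eq.~\eqref{v1} is a polynomial identity on $\mathcal A\times\mathcal B$. By \eqref{pole}, $p=q$ implies $p_c=q_c$ on this product. The coordinates $p$ and $q$ omit only finitely many values. So, over all but finitely many values, $p_c$ and $q_c$ are given by one single-valued algebraic function:
\[
p_c=R(p),\qquad q_c=R(q),\qquad R\text{ rational}.
\]
The coefficients of $R$ may be taken meromorphic in $(c,t)$. Indeed, by Baire's theorem one bound on its degree holds on a somewhere dense set. The existence of a numerator and denominator within that bound is expressed by the vanishing of minors holomorphic in $(c,t)$, and Cramer's rule then gives their coefficients.

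In the coordinates $(p,q,c,t)$,
\[
\D=\partial_c+R(p)\partial_p+R(q)\partial_q,\qquad w^2S=\tfrac12\mu^2-\D\mu,\qquad \mu=\frac{R(p)-R(q)}{p-q}.
\]
So $S$ and $\D S$ are symmetric rational functions of $p,q$. By \eqref{v1}, the rational function $\D S+\nu w(2S+\nu^2)$ is a finite sum $\sum A_i(p)B_i(q)$. In a shortest such sum all factors are rational, as one sees by fixing finitely many values of $p$ or of $q$. So this function has no pole along $p=q$. The same holds for its antisymmetric part $\nu w(2S+\nu^2)$. Hence $w^2S$ vanishes on $p=q$, that is,
\begin{equation}\label{Req}
R_{pc}+RR_{pp}=\tfrac12R_p^2 .
\end{equation}
A pole of $R$ of order $j$ would require $j(j+1)=j^2/2$. Degree $j\geq2$ at infinity requires $j(j-1)=j^2/2$. Therefore $R=r_2p^2+r_1p+r_0$. Eq.~\eqref{Req} now gives $r_2=r_2(t)$ and $S=-r_2^2/2$.

Suppose $r_2\neq0$. Eq.~\eqref{Req} says that $\D R_p=R_p^2/2$, so $2r_2p+r_1=2/(s-c)$, where $s=s(\xi,t)$ and $s_\xi\ne0$. Thus $F_{\xi\xi}$ is rational in $c$ with a double pole at $c=s$. Likewise $G_{\eta\eta}$ is a nonzero rational function of $c$. By \eqref{v2} their product depends only on $t$. So $G_{\eta\eta}$ vanishes at $c=s(\xi,t)$ for every $\xi$, a contradiction.

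Suppose $r_2=0$. Then $\mu=r_1(c,t)$ and $\mu_c=\mu^2/2$. After a M\"obius map,
\[
w=\frac{k_1(\xi,t)+k_2(\eta,t)}{(c-s(t))^2},\qquad k_{1,\xi}k_{2,\eta}\neq0 .
\]
The coefficient of $(c-s)^{-3}$ in \eqref{hod} gives $4k_{1,\xi}k_{2,\eta}+s'(k_1+k_2)=0$. Applying $\partial_\xi\partial_\eta$, we may assume $k_{1,\xi\xi}=0$. Applying $\partial_\xi$ then gives $s'=0$. So $k_{1,\xi}k_{2,\eta}=0$, a contradiction.
\end{proof}

After a reflection, $w_\eta=0$. If $w_\xi\ne0$, the $\eta$-derivative of \eqref{v1} gives $G_{\eta\eta}=0$. If $w_\xi=0$, then \eqref{v2} shows that $F_{\xi\xi}G_{\eta\eta}$ depends only on $t$. Up to equivalence, two possibilities remain:
\begin{enumerate}
\item[(a)] $\varphi=F(\xi,c,t)$;
\item[(b)] $\varphi=x_0(c,t)+l$, where $l=\frac12\y\cdot H(t)\y$, $\operatorname{tr}H=0$ and $\det H\neq0$.
\end{enumerate}
In both cases $a_x=C_x$, and $\det H$ depends only on $t$. The determining equations reduce to
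\begin{equation}\label{red}
C_x=-S_1-\nu(2S+\nu^2),\qquad \nu\PP=4\det H(t).
\end{equation}

\begin{lemma}\label{const}
Equations \eqref{red} imply $S_x=0$.
\end{lemma}
\begin{proof}
Scale so that $\nu=1$, fix $\y$, and put $D=\partial_t-C\partial_x$. The definitions of $S$ and $C$ give
\begin{equation}\label{flow}
DS=C_{xxx}+2C_xS,\qquad DS_{j+1}=(DS_j)_x+C_xS_{j+1}.
\end{equation}
Use the second equation of \eqref{red} to eliminate $S_3,S_4,\dots$. Then $D(\PP-4\det H)$ becomes a polynomial $\mathcal Q(S,S_1,S_2)$, with coefficients depending on $t$, that vanishes on the solution.

Give $S_j$ weight $j+2$. To highest weight the elimination rule is $S_3=-2SS_1$. Hence
\[
DS=-(S_3+2SS_1+2S_2+4S^2+2S)
\]
has weight four after elimination. The highest part of $\mathcal Q$ therefore comes from the terms containing $C_x$ in the recursion \eqref{flow}, and equals
\[
-36S_1S_3-27S_2^2-18SS_1^2=27(2SS_1^2-S_2^2).
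\]
The highest parts of $\mathcal Q_x$ and $\mathcal Q_{xx}$ are
\[
54S_1(S_1^2+4SS_2),\qquad 54(7S_1^2S_2+4SS_2^2-8S^2S_1^2).
\]
These three forms vanish together only when $S_1=S_2=0$.

Suppose $S_x\neq0$, and fix a generic $t$. Let $\Gamma$ be the Zariski closure of the curve $x\mapsto(S,S_1,S_2)$. The polynomials $\mathcal Q,\mathcal Q_x,\mathcal Q_{xx}$ vanish on $\Gamma$. Rescaling by the weights shows that $S_1=o(|S|^{3/2})$ and $S_2=o(|S|^2)$ at infinity on $\Gamma$. The fibres of $S$ on $\Gamma$ are thus bounded, hence finite, and $\Gamma$ is an algebraic curve.

So $S_1=f(S)$ for a nonzero algebraic function $f$, with $f\sim kS^r$ and $r<3/2$ as $S\to\infty$. By \eqref{red},
\[
9f(ff')'+18Sf+15ff'+4S^2+f=\text{const}.
\]
The terms $18Sf$ and $4S^2$ must balance, so $f\sim-\frac29S$. Then \eqref{flow} gives $DS\sim-\frac{32}9S^2$, $DS_1\sim\frac{160}{81}S^2$, and $DS_2,DS_3=O(S^2)$. Consequently
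\[
\mathcal Q=(18S_1+8S)\,DS+18S\,DS_1+O(S^2)\sim\tfrac{64}3S^3,
\]
which contradicts $\mathcal Q=0$.
\end{proof}

Write $S=-K^2/2$. By \eqref{red} and \eqref{flow},
\[
S_t=-2\nu S(2S+\nu^2),\qquad 4\det H=\nu^2(K^4-\nu^4).
\]
In case (a), $\det H=0$. So $S$ is constant, and these equations force $K^2=\nu^2$. In case (b), $K=K(t)$ satisfies \eqref{sad}.

Put $X=x$ in (a) and $X=x-l$ in (b). If $K\neq0$, then $\psi=M(e^{KX})$, where the M\"obius map $M$ depends on $t$, and also on $\xi$ in case (a). The $t$-dependence of $M$ contributes a combination of $e^{KX}$, $1$ and $e^{-KX}$ to $C$. Since $C_{xx}=0$, only the constant occurs. So $M$ depends on $t$ only through a scaling of its argument. If $K=0$, then $\psi=M(X)$, and $C_x=-\nu^3$ gives $\psi=e^{-\nu^3t}X$ up to equivalence. We obtain VI and VII. Both families satisfy \eqref{red}, so both are ABTs. This proves Theorem~\ref{main}. \qed

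\subsection{Exact solutions via ABT}
Families I--III are built directly from KP and KdV solutions. For the others we apply \eqref{ABT} and \eqref{seed}.
\medskip

\noindent\textbf{Family IV.} Here $V=g_x/g+2Z_x/s$. Equations \eqref{seed} and \eqref{quad} give
\[
v=q+2\partial_x^2\ln(z-Z),\qquad u^c=q+2\partial_x^2\ln\big(y-Y-c(z-Z)\big).
\]
For $c^2\neq-1$, each $u^c$ is a KP solution of binary Darboux type \cite{MS}. The ABT rotates the plane in which that solution varies.
\medskip

\noindent\textbf{Family V.} Put $v_0=-(KL_t+|\nabla\Theta|^2)/(6K^2)$. The choices $\psi=\Theta$ and $\psi=e^\Theta$ give
\begin{equation}\label{conesol}
u=v_0-\frac{2K^2}{(\Theta-c)^2},\qquad u=v_0-\frac{K^2}6+\frac{K^2}2\operatorname{sech}^2\frac\Theta2 .
\end{equation}
For example, $\psi=xy/(y^2+z^2)$ sends the seed $-x^2/(6y^2)$, which solves the (1+2) equation, to the rational solution
\[
u=-\frac{x^2}{6y^2}-\frac{2y^2}{\big(xy-c(y^2+z^2)\big)^2}.
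\]
For $c\ne0$ this has a pole along a quadric cone.
\medskip

\noindent\textbf{Families VI and VII.} Use $u^c=2\Omega_x+2\nu\Omega+(2S-a+\nu^2)/6$. Family VI gives the KdV--Burgers kink with a position depending on $\xi$ and $t$. Family VII, with $K\neq0$, $c=-1$ and $X=x-l$, gives
\begin{equation}\label{sadsol}
u=\frac{K^2}2\operatorname{sech}^2\frac{KX}2+\nu K\tanh\frac{KX}2+\frac{(\nu^2-K^2)(1+\nu X)+l_t-|\nabla l|^2}6 .
\end{equation}
One solution of \eqref{sad} is
\begin{equation}\label{logi}
K^2=\frac{\nu^2}{1+e^{2\nu^3t}},\qquad l=\frac\nu4\sqrt{\nu^4-K^4}\,(y^2-z^2).
\end{equation}
The principal axes of $l$ may also rotate arbitrarily in time.

\subsection{Physical Significance}
The second solution in \eqref{conesol} is a solitary wave with conical phase surfaces, whose amplitude decreases like $|\y|^{-2}$. Its background is in general singular on $\n\cdot\y=0$. The solution \eqref{sadsol}--\eqref{logi} is real and smooth on all of space-time, for any real coefficients in \eqref{KS0} with $\chi\ne0$. It is a curved kink on an unbounded background. For $\nu<0$ it converges, locally uniformly, to the planar kink as $t\to+\infty$.

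The inviscid equation has localized solitary waves when $d/\gamma$ and $e/\gamma$ are negative \cite{dBS}. It is natural to ask whether truncation can produce localized solutions. The classification shows that it cannot.

\begin{corollary}
Let the coefficients of \eqref{KS0} be real. Let $u$ be a real-valued, real-analytic solution on $\mathbb R^3\times I$, with $I$ an open interval, that tends to zero at spatial infinity for each $t$. If $u$ agrees on some open set with the seed or an image of an ABT, then $u\equiv0$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} at a generic real point. At fixed $t$, a Galilean map acts affinely on space and adds a function independent of $x$ to $u$. M\"obius maps permute the seed and its images.

In families I--IV and VI, for each $t$ near the base point, $u_x$ is annihilated by a nonzero constant spatial vector field. Since $u$ is real, this vector may be taken real. By analyticity the relation holds on $\mathbb R^3$. The increment of $u$ under translation by this vector is then independent of $x$. It tends to zero as $x\to\infty$, so it vanishes. Thus $u$ is periodic in one direction, and hence zero.

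In families V and VII, fix generic $y,z,t$. Then $u$ is a polynomial in $x$ plus a function bounded along some real sequence $x_j\to\infty$. Decay forces the polynomial to be constant. In VII its slope is $\nu(\nu^2-K^2)/6\ne0$, so this family is excluded. In V it is constant only if $|\n|^2=\lambda=0$, and then $\psi$ is equivalent to a member of II.

So $u$ vanishes on an interval of times, and by analyticity it vanishes identically.
\end{proof}

\section{Conclusion}
We have classified the ABTs of the (1+3) KS equation that arise from one singular manifold by truncation at the constant level. The classification is local, holds at generic points, and covers all holomorphic seeds. Without viscosity, the ABT of the (1+2) equation is accompanied by three families built from KdV and one explicit conical family. With viscosity, only the two explicit kink families exist. The conical and paraboloidal solutions have pole surfaces that are not cylinders, so they cannot be obtained from the (1+2) equation by rotations or Galilean maps. Truncations with two singular manifolds, or at higher order, are not covered by our theorem.

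\end{document}
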